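\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\tilde S_n^0}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bw}{\mathbf w}
\newcommand{\pp}{{+}}
\newcommand{\mm}{{-}}
\newcommand{\oo}{{\circ}}
\newcommand{\bb}{{\bullet}}

\title{Wiring diagrams and highest weights in affine Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morse and Schilling that certain coefficients in the product of a Schur function and a $k$-Schur function count highest weight affine factorizations. Two adjacent factors are encoded by a word in four letters, which splits into blocks. Reflecting blocks cancels the unwanted terms of the Jacobi--Trudi determinant. One involution covers both cases of the theorem, and it uses no crystal operators and no insertion algorithm. The same words show that factorizations into three factors embed in a tensor product of fundamental crystals. This gives a proof of the Morse--Schilling crystal theorem that does not check the Stembridge axioms.
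\end{abstract}

\section{Introduction}

\subsection{Background}

The $k$-Schur functions $s^{(k)}_{\tilde w}$, with $k=n-1$, are indexed by the set $\tS$ of Grassmannian elements in the affine symmetric group. They represent the Schubert classes in the homology of the affine Grassmannian of $SL_n$~\cite{Lam08}. Their structure constants, defined by
\[
 s^{(k)}_{\tilde u}\,s^{(k)}_{\tilde w}=\sum_{\tilde v\in\tS}c^{\tilde v,k}_{\tilde u,\tilde w}\,s^{(k)}_{\tilde v},
\]
are the \emph{affine Littlewood--Richardson coefficients}. Among them are the Gromov--Witten invariants of the complete flag manifold and the fusion coefficients of type $A$.

Morse and Schilling~\cite{MS} found a positive rule for a family of these coefficients in which one factor is a Schur function, up to $k$-rectangles. They built a crystal on factorizations of an affine permutation into cyclically decreasing elements, and showed that the coefficients count its highest weight vectors. Their formulas for Gromov--Witten invariants and fusion coefficients are deduced from this rule.

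\subsection{Blocks and highest weights}

Our main purpose is an elementary proof of the rule \cite[Theorem 5.10]{MS}. The notation is explained in Section~\ref{sec:prelim}.

\medskip\noindent
\textbf{(Theorem~\ref{thm:main}).} \emph{Let $\tilde v,\tilde w\in\tS$, let $\mu\subset(i^{n-i})$ for some $1\le i<n$, and let $R$ be a product of $k$-rectangles. The coefficient $c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}$ vanishes unless $\ell(\tilde v)-\ell(\tilde w)=|\mu|$. When this equality holds, and either $\tilde v\tilde w^{-1}\in S_{\hat x}$ for some $x$ or $\ell(\mu)=2$, the coefficient is the number of highest weight factorizations of $\tilde v\tilde w^{-1}$ of weight $\mu$.}

\medskip
In a cyclically decreasing factor, each wire of the wiring diagram moves down at most once. For two adjacent factors, mark a wire $\pp$, $\mm$, $\bb$ or $\oo$ according as it moves down in the first, the second, both or neither. Since two wires never cross twice, the marks other than $\bb$ fall into blocks $\pp^a\,\oo\,\mm^b$. The $\oo$ can be slid to any place in its block without changing the product. Exchanging $a$ and $b$ in suitable blocks is then a sign-reversing involution that proves the theorem. Apart from the Jacobi--Trudi formula, we need only the three standard properties of $k$-Schur functions stated in Section~\ref{sec:kschur}.

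The crystal plays no part in this proof. It is a principal result of~\cite{MS} in its own right \cite[Theorems 3.5 and 3.14]{MS}, and the wires give a short proof of it too.

\medskip\noindent
\textbf{(Theorem~\ref{thm:crystal}).} \emph{If $z\in S_{\hat x}$ or $m=2$, the factorizations of $z$ into $m$ factors form a $U_q(A_{m-1})$-crystal under the Morse--Schilling operators.}

\subsection{Outline}

Section~\ref{sec:prelim} gives the definitions. Blocks are introduced in Section~\ref{sec:words}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The rest of the paper concerns only the crystal. Section~\ref{sec:crystal} reduces Theorem~\ref{thm:crystal} to three factors, and Appendix~\ref{app} treats that case.

\subsection{Related work}

There are two proofs of Theorem~\ref{thm:main} in~\cite{MS}. The first rests on the crystal theorem, which is proved there by checking Stembridge's axioms~\cite{St03} and is also obtained from Edelman--Greene insertion. The second adapts the involution of Remmel and Shimozono~\cite{RS98}. It composes a raising operator with a crystal reflection, and has to follow the pairings in neighboring factors through these operations. Both proofs rely on a separate case analysis for two factors. When $\tilde v\tilde w^{-1}\in S_{\hat x}$, the rule amounts to the Schur expansion of Stanley symmetric functions due to Edelman and Greene~\cite{EG}. Fomin and Greene~\cite{FG} derived that expansion from a noncommutative Jacobi--Trudi identity. These two works do not cover the affine case $\ell(\mu)=2$.

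Several of our ingredients are known. For finite permutations, the move in Lemma~\ref{lem:move} is the chute move of Bergeron and Billey~\cite{BB} on pipe dreams. Blocks are essentially Miller's maximal introns, and their reflection is intron mutation~\cite{KM,Mi}. Gold, Mili\'cevi\'c and Sun~\cite{GMS} describe the crystal operators as chute moves. Cancelling at an extreme violation by a partial Bender--Knuth involution follows the proofs of the Littlewood--Richardson rule by Gasharov~\cite{Ga} and Stembridge~\cite{St02}. The map in Appendix~\ref{app} is in the spirit of the plactification of Reiner and Shimozono~\cite{ReS}.

What we add is the use of blocks as the involution for this rule, their extension to the affine setting, and the three-factor embedding. In the affine setting, the places at which~\cite{MS} cuts the cyclic alphabet turn out to be the boundaries between blocks. This is why the two cases have one proof.

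\section{Preliminaries}\label{sec:prelim}

This section recalls the objects in the statement of Theorem~\ref{thm:main}. Throughout, $n\ge2$ and $k=n-1$.

\subsection{Affine factorizations and wires}\label{sec:wires}

The affine symmetric group $\tilde S_n$ is generated by $s_i$, $i\in\Z/n\Z$, where $s_i$ acts on $\Z$ by exchanging $j$ and $j+1$ for all $j\equiv i$. The subgroup generated by the $s_i$ with $i\ne x$ is denoted $S_{\hat x}$. Every reduced word for an element of $S_{\hat x}$ avoids $x$. An element is \emph{Grassmannian} if none of its reduced words ends in a nonzero letter, and $\tS$ is the set of such elements.

We identify subsets of $\Z/n\Z$ with periodic subsets of $\Z$. For a proper subset $A$, the \emph{cyclically decreasing} element $d_A$ is the product of the commuting elements $s_bs_{b-1}\cdots s_a$ over the maximal runs $a,a+1,\dots,b$ of $A$ modulo $n$. A \emph{factorization} of $z$ is an expression
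\[
 z=w^m\cdots w^1,\qquad w^r=d_{A_r},\qquad \ell(z)=|A_1|+\dots+|A_m|.
\]
Its \emph{weight} is $(|A_1|,\dots,|A_m|)$. Empty factors are allowed.

Apply the generators of a factorization from right to left. The \emph{wire} $p$ is the trajectory of the integer $p$, which ends at $z(p)$. When two wires cross, the one moving up \emph{passes} the other. As the word is reduced, $p$ passes $q$ once if $p<q$ and $z(p)>z(q)$, and never otherwise \cite[Section 8.3]{BjB}. In $s_b\cdots s_a$, the wire at position $a$ passes those at positions $a+1,\dots,b+1$, and each of these \emph{drops} by one. Thus a wire drops at most once in each factor.

\subsection{$k$-Schur functions}\label{sec:kschur}

The $k$-Schur functions form a homogeneous basis of $\Z[h_1,\dots,h_{n-1}]$, with $s^{(k)}_{\tilde w}$ of degree $\ell(\tilde w)$. The set $\tS$ is in bijection with the partitions $\lambda$ having $\lambda_1<n$, and $\tilde w_\lambda$ denotes the element corresponding to $\lambda$. The \emph{$k$-rectangle} $R_i$, for $1\le i<n$, is the injection of $\tS$ into itself that adds $n-i$ parts equal to $i$ to $\lambda$. We use the following results of Lapointe and Morse~\cite{LM}; see~\cite{Lam08,Book} for this form of the first.
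\begin{itemize}
\item[(K1)] For $0\le j<n$, we have $h_j\,s^{(k)}_{\tilde w}=\sum s^{(k)}_{d_A\tilde w}$, summed over those $A$ of size $j$ for which $d_A\tilde w$ is Grassmannian of length $\ell(\tilde w)+j$.
\item[(K2)] If $\mu\subset(i^{n-i})$, then $s^{(k)}_{\tilde w_\mu}$ is the Schur function $s_\mu$.
\item[(K3)] $s_{(i^{n-i})}\,s^{(k)}_{\tilde w}=s^{(k)}_{R_i\tilde w}$.
\end{itemize}

\subsection{The pairing}\label{sec:pairing}

Let $d_Ad_B$ be a factorization. Call $x$ a \emph{cut} of it if, for some $t\ge0$,
\begin{equation}\label{eq:cut}
 x\notin A,\qquad x-1,\dots,x-t\in A,\qquad x,\dots,x-t+1\in B,\qquad x-t\notin B.
\end{equation}
For $t=0$ this says that $d_Ad_B\in S_{\hat x}$. For $t>0$ it is Case (3) of \cite[Section 3.4]{MS}.

The \emph{pairing} at the cut $x$ is as follows. If $t>0$, first pair $x-1\in A$ with $x\in B$. Order the remaining letters by $x+1<\dots<x+n-1$. Go through those of $A$ in decreasing order, and pair each with the smallest larger letter of $B$ that is still unpaired, if there is one.

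\begin{definition}\label{def:hw}
Suppose that either (i) $z\in S_{\hat x}$, or (ii) $m=2$ and $x$ is a cut of every factorization of $z$ into two factors. A factorization $w^m\cdots w^1$ of $z$ is \emph{highest weight} if, for each $r<m$, the pairing of $w^{r+1}w^r$ at $x$ leaves no letter of $A_{r+1}$ unpaired.
\end{definition}

Lemma~\ref{lem:cut} shows that an $x$ as in (ii) always exists. Our results hold for every choice of it.

\section{The word of two adjacent factors}\label{sec:words}

In this section $uv=d_Ad_B$ is a factorization of an arbitrary $z\in\tilde S_n$. We encode it by a word, and read the cuts and the pairing from that word.

\subsection{Blocks}

Consider the wire at position $i$ after $v$ has been applied and before $u$ has. It dropped in $v$ if $i\in B$, and it will drop in $u$ if $i-1\in A$. Give it the letter $\sigma_i$ from the table
\[
\begin{array}{c|cc}
 & i-1\notin A & i-1\in A\\ \hline
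 i\notin B & \oo & \mm\\
 i\in B & \pp & \bb
\end{array}
\]
The $n$-periodic word $\sigma=(\sigma_i)_{i\in\Z}$ determines $A$ and $B$. By Section~\ref{sec:wires}, the crossings are as follows.
\begin{itemize}
\item[(W1)] In $v$, a wire $\mm$ or $\oo$ passes exactly the maximal run of letters $\pp,\bb$ immediately to its left.
\item[(W2)] In $u$, a wire $\pp$ or $\oo$ passes exactly the maximal run of letters $\mm,\bb$ immediately to its right.
\end{itemize}

\begin{lemma}\label{lem:move}
\emph{(a)} The word $\sigma$ has no segment $\pp\,\bb^t\,\mm$ with $t\ge0$.

\emph{(b)} The move
\begin{equation}\label{eq:move}
 \oo\,\bb^t\,\mm\quad\longleftrightarrow\quad\pp\,\bb^t\,\oo,
\end{equation}
applied to a segment and its translates by $n\Z$, gives another factorization of $z$. The signed wire of the segment changes its sign, and all other wires keep their letters.
\end{lemma}

\begin{proof}
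(a) By (W1) and (W2), the two outer wires of such a segment would cross twice.

(b) The wire at position $i$ starts at $i+1$ if it is $\pp$ or $\bb$. Otherwise it starts one step after the nearest $\mm$ or $\oo$ to its left. It ends at $i-1$ if it is $\mm$ or $\bb$, and otherwise one step before the nearest $\pp$ or $\oo$ to its right. Let the segment occupy positions $i,\dots,j$. On both sides of \eqref{eq:move}, the signed wire runs from $i+1$ to $j-1$. The same rules show that the endpoints of the wire $\oo$, and of all other wires, do not change. So the product is still $z$. The number $|A|+|B|$ is preserved, and both sets are proper because the word contains $\oo$.
\end{proof}

Ignore the letters $\bb$ for a moment. Since $A$ and $B$ are proper, the remaining periodic word is nonempty and is neither all $\pp$ nor all $\mm$. It has no segment $\pp\mm$. Hence it contains $\oo$, and it splits uniquely into \emph{blocks}
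\[
 \pp^a\,\oo\,\mm^b\qquad(a,b\ge0).
\]
Each $\bb$ is counted in the block of the nearest other letter to its left. By Lemma~\ref{lem:move}(b), we may slide the $\oo$ along its block, with the letters $\bb$ fixed in place, and still have a factorization of $z$.

\subsection{Cuts}

\begin{lemma}\label{lem:cut}
The integer $x$ is a cut if and only if a block begins at position $x+1$. In particular, cuts exist. All factorizations of $z$ into two factors have the same cuts.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cut} says that $\sigma_{x-t}\cdots\sigma_{x+1}$ consists of $\mm$ or $\oo$, then $\bb^t$, then $\pp$ or $\oo$. This is the first assertion.

We have $\sigma_i=\bb$ exactly when $z(i+1)=i-1$, so the positions of the letters $\bb$ depend only on $z$. Suppose that $\sigma_{x+1}\ne\bb$, and let $i\le x$ be largest with $\sigma_i\neq\bb$. It suffices to show that $x$ is a cut if and only if $z(p)\le x$ for all $p\le i$. If $x$ is a cut, then $i\notin B$ and $x\notin A$. So $v$ preserves $(-\infty,i]$ and $u$ preserves $(-\infty,x]$, and the condition holds. If $x$ is not a cut, then $i$ and $x+1$ lie in one block. By (W1) and (W2), the wire $\oo$ of that block starts at or before $i$ and ends at or after $x+1$.
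\end{proof}

The \emph{window} at a cut $x$ is the word $\sigma_{x+1}\cdots\sigma_{x+n}$, which is a concatenation of blocks. A letter $b\in A$ is recorded at position $b+1$, and a letter $a\in B$ at position $a$. Therefore the pairing is the usual matching of parentheses in the window, with $\mm$ read as ``('', $\pp$ as ``)'', and $\bb$ as ``()''. When $t>0$, the pair set aside first is the $\bb$ at position $x+n$. In particular,
\begin{equation}\label{eq:suffix}
 \text{all letters of $A$ are paired}\iff\text{no suffix of the window has more $\mm$ than $\pp$.}
\end{equation}

\begin{example}
Let $n=7$ and $uv=(s_6s_3s_2)(s_5s_4s_1s_0)$, which uses every generator. Its word in positions $1,\dots,7$ consists of the two blocks $\pp\,\oo\,\mm\,\bb$ and $\pp\,\oo\,\bb$. The cuts are $0$ and $4$, and the factorization is highest weight at the cut $0$. Sliding the second $\oo$ turns its block into $\oo\,\mm\,\bb$ and gives $(s_6s_5s_3s_2)(s_4s_1s_0)$.
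\end{example}

\section{Highest weights and affine Littlewood--Richardson coefficients}\label{sec:main}

We now write the coefficient as a signed count of factorizations, and cancel terms by reflecting blocks.

\begin{theorem}[{\cite[Theorem 5.10]{MS}}]\label{thm:main}
Let $\tilde v,\tilde w\in\tS$, let $\mu\subset(i^{n-i})$ for some $1\le i<n$, and let $R$ be a product of $k$-rectangles. Put $z=\tilde v\tilde w^{-1}$. If $\ell(\tilde v)-\ell(\tilde w)\ne|\mu|$, then $c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}=0$. Otherwise, if \emph{(i)} $z\in S_{\hat x}$ for some $x$, or \emph{(ii)} $\ell(\mu)=2$, then
\[
 c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}=\#\{\text{highest weight factorizations of $z$ of weight $\mu$}\}.
\]
\end{theorem}

\begin{proof}
\emph{The signed count.} By (K2) and (K3), our coefficient $c$ is the coefficient of $s^{(k)}_{\tilde v}$ in $s_\mu s^{(k)}_{\tilde w}$. The vanishing follows by comparing degrees, so assume that $\ell(\tilde v)-\ell(\tilde w)=|\mu|$.

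Let $m=\ell(\mu)$ and expand $s_\mu=\det(h_{\mu_p-p+r})_{p,r=1}^m$. Every index is at most $\mu_1+m-1<n$, so (K1) applies to each term. A right factor of a reduced word for $\tilde v$ is again Grassmannian. Hence, for $|\alpha|=|\mu|$, the coefficient of $s^{(k)}_{\tilde v}$ in $h_{\alpha_m}\cdots h_{\alpha_1}s^{(k)}_{\tilde w}$ is the number of factorizations of $z$ of weight $\alpha$. We obtain
\begin{equation}\label{eq:signed}
 c=\sum_{\bw}\sgn(\bw),
\end{equation}
summed over the factorizations of $z$ into $m$ factors. Here, if $\bw$ has weight $\alpha$, then $\sgn(\bw)$ is the sign of the permutation that rearranges $(\alpha_r-r)_r$ into $(\mu_r-r)_r$. It is $0$ if there is no such permutation.

\smallskip
\emph{The surviving terms.} Fix $x$ as in Definition~\ref{def:hw}, and rotate the residues so that $x=0$. In both cases, $0$ is a cut of every product $w^{r+1}w^r$ that occurs. Let $\sigma^r_1\cdots\sigma^r_n$ be its window. Call $(r,j)$ a \emph{violation} if $\sigma^r_j\cdots\sigma^r_n$ has more $\mm$ than $\pp$. By \eqref{eq:suffix}, $\bw$ is highest weight exactly when it has no violation. In that case $\alpha_1\ge\dots\ge\alpha_m$, since $\alpha_r-\alpha_{r+1}$ is the number of $\pp$ minus the number of $\mm$ in $\sigma^r$. Then $\sgn(\bw)$ is $1$ if $\alpha=\mu$ and $0$ otherwise. It remains to cancel the terms of \eqref{eq:signed} that have a violation.

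\smallskip
\emph{The involution.} Choose the violation $(r,j)$ with $r+j$ largest, and among these with $r$ largest. Then $\sigma^r_j=\mm$, and the suffix $\sigma^r_j\cdots\sigma^r_n$ has exactly one more $\mm$ than $\pp$. Position $j$ comes after the $\oo$ of its block. So, ignoring the letters $\bb$, the prefix $\sigma^r_1\cdots\sigma^r_{j-1}$ is uniquely a concatenation of words $\pp^a\,\oo\,\mm^b$. Make the replacement
\[
 \pp^a\,\oo\,\mm^b\quad\longmapsto\quad\pp^b\,\oo\,\mm^a
\]
in each of them, leaving the letters $\bb$ in place. By Lemma~\ref{lem:move}(b), the result is a factorization $\theta(\bw)$ of $z$.

Represent residues by $1,\dots,n$, and say that a letter $a\in A_s$ has \emph{level} $a+s$. Position $i$ of $\sigma^s$ records the letters of level $s+i$ in $A_s$ and $A_{s+1}$. (There is no wrap-around at $i=1$, since $0\notin A_{s+1}$.) So $\theta$ changes only letters of level less than $r+j$, while whether $(r',j')$ is a violation depends only on letters of level at least $r'+j'$. Hence $(r,j)$ is also the violation chosen for $\theta(\bw)$, and $\theta$ is an involution.

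Finally, let $\delta$ be the number of $\pp$ minus the number of $\mm$ in the prefix, so that $\alpha_r-\alpha_{r+1}=\delta-1$. The map $\theta$ negates $\delta$, and it preserves $\alpha_r+\alpha_{r+1}$ and the other parts of $\alpha$. It therefore exchanges $\alpha_r-r$ and $\alpha_{r+1}-(r+1)$. Thus $\sgn(\theta(\bw))=-\sgn(\bw)$, and the terms with a violation sum to zero.
\end{proof}

\section{The crystal on factorizations}\label{sec:crystal}

Here we express the operators of~\cite{MS} by the move \eqref{eq:move} and deduce the crystal theorem.

\subsection{The operators}

Let $z$, $m$ and $x$ be as in Definition~\ref{def:hw}, and let $B(z)$ be the set of factorizations of $z$ into $m$ factors. The operators $\et_r$ and $\ft_r$ act on $w^{r+1}w^r=d_Ad_B$ as follows \cite[Definition 3.2]{MS}.
\begin{itemize}
\item Let $b$ be the smallest unpaired letter of $A$, and let $t$ be maximal with $b-1,\dots,b-t\in A$. Then $\et_r$ removes $b$ from $A$ and adds $b-t$ to $B$.
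\item Let $a$ be the largest unpaired letter of $B$, and let $t$ be maximal with $a+1,\dots,a+t\in B$. Then $\ft_r$ removes $a$ from $B$ and adds $a+t$ to $A$.
\end{itemize}
The result is $\mathbf 0$ if the required letter does not exist. On a word in $\pp$ and $\mm$, matched as in Section~\ref{sec:words}, the \emph{signature rule} lets $\et$ change the leftmost unmatched $\mm$ to $\pp$, and lets $\ft$ change the rightmost unmatched $\pp$ to $\mm$.

\begin{prop}\label{prop:signature}
The operators $\et_r$ and $\ft_r$ act by moves \eqref{eq:move}, and they change the signs in the window according to the signature rule.
\end{prop}

\begin{proof}
Ignore the letters $\bb$. The leftmost unmatched $\mm$, at position $b+1$, is preceded in its block by $\mm$ or $\oo$. A preceding $\mm$ would also be unmatched. So the preceding letter is $\oo$, its position is $b-t$, and $\et_r$ is the move \eqref{eq:move} from left to right. In the same way, the rightmost unmatched $\pp$, at position $a$, is followed by $\oo$ at position $a+t+1$, and $\ft_r$ is the reverse move.
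\end{proof}

The signature rule does not disturb the matched pairs. Consequently $\et_r$ and $\ft_r$ are mutually inverse partial maps on $B(z)$, and each of their strings is the crystal of an irreducible $U_q(\mathfrak{sl}_2)$-module.

\subsection{The crystal theorem}

A \emph{$U_q(A_{m-1})$-crystal} is a disjoint union of crystals of finite-dimensional irreducible modules. We use two general facts.
\begin{itemize}
\item[(C1)] The subsets of $\{1,2,3\}$ of size one, and those of size two, form $U_q(A_2)$-crystals. For color $r\in\{1,2\}$, a set has sign $\pp$ if it contains $r$ but not $r+1$, sign $\mm$ if it contains $r+1$ but not $r$, and no sign otherwise. Tensor products of these are $U_q(A_2)$-crystals, on which the operators exchange $r$ and $r+1$ in one set according to the signature rule~\cite{Ka,BS}.
\item[(C2)] For $m\ge3$, a finite crystal of type $A_{m-1}$ is a $U_q(A_{m-1})$-crystal if its restriction to each pair of colors is the crystal of a finite-dimensional module for the corresponding rank two algebra \cite[Proposition 2.4.4]{KMN}.
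\end{itemize}

\begin{theorem}[{\cite[Theorems 3.5 and 3.14]{MS}}]\label{thm:crystal}
If $z\in S_{\hat x}$ or $m=2$, then $B(z)$ is a $U_q(A_{m-1})$-crystal.
\end{theorem}

\begin{proof}
The case $m=1$ is trivial, and $m=2$ was just proved. For $m\ge3$ we apply (C2). Two nonadjacent colors read and change disjoint pairs of factors, so their components are products of two strings. Two adjacent colors involve three consecutive factors. Fixing the other factors, we are reduced to $m=3$, which is Proposition~\ref{prop:three}.
\end{proof}

\appendix
\section{Three factors}\label{app}

\begin{prop}\label{prop:three}
If $z\in S_{\hat x}$ and $m=3$, then $B(z)$ is isomorphic to a union of components of a tensor product as in \emph{(C1)}.
\end{prop}

\begin{proof}
Take $x=0$, so that we need only the wires $1,\dots,n$. Let $D(p)\subset\{1,2,3\}$ be the set of $r$ such that the wire $p$ drops in $w^r$. These sets determine $w^1$, then $w^2$, then $w^3$. The sign of $p$ in the word of $w^{r+1}w^r$ is the sign of $D(p)$ for color $r$. By Proposition~\ref{prop:signature} and Lemma~\ref{lem:move}(b), the operators of color $r$ change one set $D(p)$ by the signature rule, the wires being read in their order between $w^r$ and $w^{r+1}$. Moreover, (W1), (W2) and Lemma~\ref{lem:move}(a) show that
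\begin{equation}\label{eq:nocross}
 \text{two wires with signs for color $r$ cross neither in $w^r$ nor in $w^{r+1}$.}
\end{equation}
So we may read the wires in their initial order for color $1$, and in their final order for color $2$.

\smallskip
\emph{Groups of wires.} The size of $D(q)$ is the number of wires that pass $q$, and it depends only on $z$. Call $q$ \emph{light} if the size is $1$ and \emph{heavy} if it is $2$. All other wires have constant sets with no signs and zero $A_2$-weight, and we omit them from both orders.

If $p$ passes $q$, then every wire that passes $p$ also passes $q$. So the only crossings among the retained wires are those in which a light $p$ passes a heavy $q$. The other wire passing $q$ is then the unique wire $o$ passing $p$. No wire passes $o$, so $o$ is omitted, and $q$ crosses no retained wire but $p$.

Let $q_1<\dots<q_h$ be the heavy wires passed by a light wire $p$. A wire starting between $p$ and $q_h$ must cross one of these two. Hence $p,q_1,\dots,q_h$ are consecutive in the initial order, and we call them a \emph{group}. The final order is obtained by moving each light wire to the end of its group.

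The $q_i$ do not cross one another, so each of $o$ and $p$ passes them in the order $q_1,\dots,q_h$. The least and greatest elements of $D(q_i)$ therefore increase weakly with $i$. Writing $12$ for $\{1,2\}$ and so on, the sets of a group read
\[
 d,\ (12)^a,\ (13)^b,\ (23)^c,\qquad\text{where } D(p)=\{d\}.
\]
The sets $2$ and $13$ have signs for both colors, so by \eqref{eq:nocross} their wires cannot cross. Thus
\begin{equation}\label{eq:forbid}
 d=2\quad\Longrightarrow\quad b=0.
\end{equation}

\emph{The embedding.} Let $\Phi(\bw)$ be the tensor product of the sets $D(p)$ in the initial order, with one modification. In each group with $d=3$ and $a>0$, replace
\[
 3,\ (12)^a,\ (13)^b,\ (23)^c\qquad\text{by}\qquad 2,\ (12)^{a-1},\ (13)^{b+1},\ (23)^c .
\]
The map $\Phi$ preserves weights, and it is injective by \eqref{eq:forbid}. We check that it commutes with the operators.

For color $1$, the sets $3$ and $12$ have no sign. The modification inserts an adjacent pair $\mm\pp$ into the word of signs, and these two signs match each other. So an operator changes the same wire in $\bw$ as in $\Phi(\bw)$, or annihilates both. It neither creates nor destroys a set $3$ or $12$, so the same modifications are made before and after it acts.

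For color $2$, consider first a group with $d=1$. Its light wire has no sign and there is no modification, so the group reads the same in $\bw$ and in $\Phi(\bw)$. In a group with $d\ne1$, the signed wires are read in the order $q_1,\dots,q_{a+b},p$ in $\bw$, and in the order $p,q_1,\dots,q_{a+b}$ in $\Phi(\bw)$. Both readings give
\[
 \pp^{a+1}\quad\text{if } d=2,\qquad\qquad \pp^a\,\mm^{b+1}\quad\text{if } d=3.
\]
So $\bw$ and $\Phi(\bw)$ have the same word of signs. The operators of color $2$ do not change which wires are signed, and the set of a signed wire is determined by its size and sign. Hence $\Phi$ commutes with them as well.

The image of $\Phi$ is therefore closed under all the operators, and so it is a union of components.
\end{proof}

\end{document}
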